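\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Pz}{\mathbb P^0}
\newcommand{\Ez}{\mathbb E^0}
\newcommand{\gf}{\gamma_{\rm f}}
\newcommand{\lu}{\lambda_{\rm u}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{From Means to Distributions: Service Regions and Exact User Rates in Orbit-Aware Cox Satellite Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a low Earth orbit (LEO) network, a satellite serves the part of its footprint that lies in its Voronoi cell. For the orbit-aware Cox model, Choi computed the mean area and perimeter of this region and approximated the user rate by assuming a Gamma-distributed area that is independent of the link. We determine the whole distribution of the region, and we obtain the rate without either assumption. Both are explicit series indexed by the number of neighboring satellites. After $k$ terms the error is at most $C\exp(-c\sqrt{k\log k})$, uniformly in the number of orbits, the number of satellites per orbit, and the user density. For the distribution, this order is optimal. We also find the sharp asymptotics of the mean perimeter along every path on which coverage saturates. The limiting constant is strictly convex in the square root of the ratio of satellites per orbit to orbits, and it is smallest at a unique positive ratio. Finally, we identify the limiting area and rate. At every positive limiting ratio, the area has a stretched-exponential tail, so no Gamma shape gives the correct rate at all loads.
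\end{abstract}

\begin{IEEEkeywords}
Cox point processes, load-aware rate, orbital allocation, satellite networks, spherical Voronoi tessellations, stochastic geometry.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}
The users of a satellite share its bandwidth, so their rate depends on the size of the region that it serves. The mean size fixes the mean load. It does not fix the overload probability or the rate, because users fall more often into large regions, where links can also be longer. These quantities require the distribution of the region.

A designer must also divide a satellite budget between the number $\lambda$ of orbits and the number $\mu$ of satellites on each. A useful description of the region should therefore remain accurate for every such division.

\subsection{Related Work}
The orbit-aware Cox process is due to Choi and Baccelli~\cite{cb25}. The closest work to ours is that of Choi~\cite{choi}, whose Theorems~1 and~2 give the mean area and mean perimeter of the service region. Its Theorem~3 gives the rate under a fitted Gamma law and an independence assumption, neither of which holds exactly. Its Remark~2 finds the perimeter limit for fixed $\lambda$ and reports a numerical exponent $-1/2$ on two other paths, leaving general paths open. The later paper~\cite{handover} concerns handovers in deterministic Walker constellations.

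Several of our tools come from the Poisson--Voronoi literature. Calka~\cite{calka} expanded the law of the planar typical cell by its number of sides, using the empty region known as the Voronoi flower~\cite{zuyev}. Theorem~\ref{thm:law} adapts that method to orbits. Kabluchko and Th\"ale~\cite{kt} related spherical Voronoi cells to convex hulls by polarity. Our bound on the radius of the region follows the idea of Foss and Zuyev~\cite{fz}. A planar Poisson--Voronoi cell has $k$ sides with probability $\exp(-(2+o(1))k\log k)$~\cite{hilhorst}, and polytope approximation yields such bounds for hyperplane tessellations~\cite{bcr}. We also use polygonal approximation, but the Cox tail turns out to be much heavier.

For Cox processes on planar lines, Gloaguen \emph{et al.}~\cite{gloaguen} simulated the typical cell and compared it with the Poisson--Voronoi cell. The Poisson limit for sparsely populated lines is known~\cite{voss,ad}. For densely populated lines, Choi and Baccelli~\cite{cb18} showed that the cell collapses to a segment. We have not found in this literature the law of the Cox cell, its side-count tail, or the optimal allocation obtained below.

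\subsection{Contributions}
\begin{itemize}
\item \textbf{Distribution of the service region.} Theorem~\ref{thm:law} gives the expectation of any nonnegative functional of the region as a series. Theorem~\ref{thm:tail} gives the optimal convergence rate of this series, uniformly in $\lambda$ and $\mu$.
\item \textbf{Perimeter and optimal allocation.} Theorem~\ref{thm:per} gives the order of the mean perimeter for all parameters and its sharp asymptotics under saturation. This settles the scaling question of~\cite{choi}. The optimal ratio $\mu/\lambda$ is unique and positive.
\item \textbf{Area under densification.} Theorem~\ref{thm:area} describes the limiting area along all paths. When $\mu/\lambda\to\infty$, the limit is explicit and we bound the error.
\item \textbf{Exact user rate.} Theorem~\ref{thm:rate} removes both assumptions of~\cite[Thm.~3]{choi}. Corollary~\ref{cor:gamma} shows that the error of the Gamma approximation persists in dense networks.
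\end{itemize}

\subsection{Organization}
Section~\ref{sec:model} sets up the model and recalls the results that we use. Section~\ref{sec:analysis} states and proves the theorems. Section~\ref{sec:conclusion} lists what remains open.

\section{System Model}
\label{sec:model}
\subsection{Spatial Model}
We project the Earth and the orbital shell onto the unit sphere $\mathbb S^2$. Let $d$ be the angular distance, $B(v,r)$ the open cap of radius $r$ about $v$, and $\sigma$ the uniform probability measure on great circles. We write $|\cdot|$ for area, or for length on an orbit.

The orbits form a Poisson process $\Xi$ with intensity $\lambda\sigma$. Each carries an independent Poisson process of satellites with linear intensity $\nu=\mu/(2\pi)$. The union of these processes is $\Phi$. The number of orbits with a satellite in a Borel set $U$ is Poisson with mean
\begin{equation}
H(U)=\lambda\int\big(1-e^{-\nu|O\cap U|}\big)\,\sigma(\diff O).
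\end{equation}
Thus $U$ is empty with probability $e^{-H(U)}$. We abbreviate $H(B(v,r))$ to $H(r)$. For $r<\pi/2$, we have~\cite[Sec.~III-C]{choi}
\begin{equation}
\label{eq:Hprime}
H'(r)=\frac{\lambda\mu}{2}\varrho(r)\sin r,\qquad
\varrho(r)=\frac2\pi\int_0^{\pi/2}e^{-2\nu\arctan(\tan r\cos\eta)}\diff\eta .
\end{equation}
In the notation of~\cite{choi}, $e^{-H}=\varrho_{\rm inter}$ and $\varrho=\varrho_{\rm intra}$.

\begin{lemma}[Palm distribution~{\cite{cb25}, \cite[Lem.~1]{choi}}]
Under the Palm distribution $\Pz$ at $x_0$, the other satellites form $\Phi'+\psi_0$. Here $\Phi'$ is a copy of $\Phi$, and $\psi_0$ is an independent Poisson process of intensity $\nu$ on a uniformly directed orbit $O_0$ through $x_0$.
\end{lemma}

We choose an orthonormal frame with $x_0=e_3$ and $e_1\in O_0$. Under $\Pz$, the symbol $\Xi$ denotes the orbits of $\Phi'$.

\subsection{Footprints and Service Regions}
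Fix the footprint radius $\gf\in(0,\pi/2)$. For a finite set $Y$ of other satellites, put
\begin{equation}
\cS_Y=\{v: d(v,x_0)\le\gf,\ d(v,x_0)\le d(v,y)\ \forall y\in Y\},\qquad
U_Y=\bigcup_{v\in\cS_Y}B\big(v,d(v,x_0)\big).
\end{equation}
The typical service region is $\cS=\cS_{\Phi'+\psi_0}$. It is spherically convex. A satellite is a \emph{neighbor} if deleting it changes $\cS$, and $N$ denotes the number of neighbors.

We use track coordinates $v=\cos\varphi\,(\cos\omega\,x_0+\sin\omega\,e_1)+\sin\varphi\,e_2$. The area element is $\cos\varphi\diff\omega\diff\varphi$, and on the footprint
\[
\max\{|\omega|,|\varphi|\}\le d(v,x_0)\le|\omega|+|\varphi|.
\]
Let $w_\pm$ be the distances from $x_0$ to the first satellite of $\psi_0$ in the two directions. We represent them as independent exponentials of rate $\nu$, where a value above $\pi$ means that the half-orbit is empty. The constraints that $\psi_0$ places on $\cS$ are exactly $-w_-/2\le\omega\le w_+/2$. Put $w=\max\{w_+,w_-\}$.

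\subsection{Traffic and Load Model}
Users form an independent Poisson process of intensity $\lu$ on $\mathbb S^2$. A covered user connects to its nearest satellite, at distance $\gamma^\star$, and shares the bandwidth $W$ equally with the $L^\star$ other users of that satellite. The spectral efficiency at distance $\gamma$ is $\xi(\gamma)$, where $\xi$ is continuous, positive, and nonincreasing on $[0,\gf]$. This includes the fading-averaged link model of~\cite{choi}.

\subsection{Performance Measures}
Let $A$ and $\ell$ be the area and perimeter of $\cS$, and let $r_\cS=\max_{v\in\cS}d(v,x_0)$. The coverage probability and the mean area are~\cite[Cor.~1]{choi}
\begin{equation}
\label{eq:meanA}
P_{\rm cov}=1-e^{-H(\gf)},\qquad \Ez A=\frac{4\pi P_{\rm cov}}{\lambda\mu}.
\end{equation}
The mean load is $\bar L=\lu\Ez A$. The mean user rate is $\cR=W\,\mathbb E[\xi(\gamma^\star)/(1+L^\star)\mid\text{covered}]$. With a Gamma shape $k_0$, the approximation of~\cite[Thm.~3]{choi} is
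\begin{equation}
\label{eq:approx}
\cR_{\rm app}=W\,\mathbb E[\xi(\gamma^\star)\mid\text{covered}]\,\frac{1-(1+\bar L/k_0)^{-k_0}}{\bar L}.
\end{equation}

Unless stated otherwise, the positive constants $c,C$ depend only on $\gf$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$. A path of parameters is \emph{saturating} if $\lambda\to\infty$ and $\lambda\mu\to\infty$. By Lemma~\ref{lem:scale} below, this is equivalent to $P_{\rm cov}\to1$.

\section{Performance Analysis}
\label{sec:analysis}
\subsection{Analysis of the Service-Region Distribution}
We first identify the scale of the region. Define $\gamma_1=(\gf+\pi/2)/2$ and
\[
h(r)=\frac{\lambda\mu r^2}{1+\mu r},\qquad
r_*=\min\Big\{\gf,\ \frac1\lambda+\frac1{\sqrt{\lambda\mu}}\Big\},\qquad
J(x)=\frac2\pi\int_0^1\frac{e^{-xs}}{\sqrt{1-s^2}}\diff s .
\]
Note that $th(r)\le h(tr)\le t^2h(r)$ for $t\ge1$.

\begin{lemma}[Uniform scales]
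\label{lem:scale}
The following hold for all $\lambda,\mu>0$.
\begin{enumerate}
\item[(a)] $H(r)\le Ch(r)$ for all $r$. For $r\le\gamma_1$, we have $H(r)\asymp h(r)$ and $H'(r)\asymp h(r)/r$.
\item[(b)] $\Pz(r_\cS>r)\le7e^{-H(r/2)}$.
\item[(c)] $\Ez\ell\asymp r_*$, and $\Pz(\ell>t\,\Ez\ell)+\Pz(A>t^2\,\Ez A)\le Ce^{-ct}$ for $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Counting the orbits that meet a cap, or the satellites in it, gives $H(r)\le\lambda\min\{r,\mu r^2/4\}$. Concavity of $\arctan$ gives $r\cos\eta\le\arctan(\tan r\cos\eta)\le\tan r\cos\eta$, so
\begin{equation}
\label{eq:sandwich}
J(2\nu\tan r)\le\varrho(r)\le J(2\nu r).
\end{equation}
Since $J(0)=1$ and $xJ(x)\to2/\pi$, we have $J(x)\asymp1/(1+x)$. Now use \eqref{eq:Hprime} and integrate.

(b) If $r_\cS>r$, some $v\in\cS$ lies at distance $r$ from $x_0$, and $B(v,r)$ is empty. This cap contains one of seven fixed caps of radius $r/2$, whose centers are equally spaced on the circle of radius $r$ about $x_0$.

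(c) We have $h(\lambda^{-1}+(\lambda\mu)^{-1/2})\asymp1$. Hence (a) and (b) give $\Pz(r_\cS>tr_*)\le Ce^{-ct}$, the event being empty if $tr_*\ge\gf$. For $v$ with track coordinates $(0,r_*)$, the cap $B(v,r_*)$ misses $O_0$. Thus $v\in\cS$ with probability $e^{-H(r_*)}\ge c$. Convexity gives $2r_\cS\le\ell\le2\pi r_\cS$, and the claims on $\ell$ follow.

Next, $A\le2r_\cS\min\{2r_\cS,w\}$ and $\Pz(w>t/\nu)\le2e^{-t}$. Therefore $A\le Ct^2r_*\min\{r_*,1/\mu\}$ outside an event of probability $Ce^{-ct}$. Finally, \eqref{eq:meanA} gives $\Ez A\ge c\,h(r_*)/(\lambda\mu)\ge c\,r_*\min\{r_*,1/\mu\}$.
\end{IEEEproof}

Let $\chi(Y)=1$ if $\cS_{Y\setminus\{y\}}\ne\cS_Y$ for every $y\in Y$, and let $\chi(Y)=0$ otherwise. The next formula groups the neighbors according to their orbits.

\begin{theorem}[Distribution of the service region]
\label{thm:law}
For every measurable functional $f\ge0$ and every $n\ge0$, the expectation $\Ez[f(\cS)\mathbf 1\{N=n\}]$ equals
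\begin{multline}
\label{eq:In}
I_n(f)=\sum_{m=0}^n\ \sum_{\substack{n_0\ge0,\ n_1,\dots,n_m\ge1\\ n_0+\dots+n_m=n}}
\frac{\lambda^m\nu^n}{m!\,n_0!\cdots n_m!}\int\sigma(\diff O_1)\cdots\sigma(\diff O_m)\\
\times\int_{O_0^{n_0}\times\dots\times O_m^{n_m}}f(\cS_Y)\,\chi(Y)
\exp\Big(-H(U_Y)-\nu\sum_{i=0}^m|O_i\cap U_Y|\Big)\diff Y,
\end{multline}
where $\diff Y$ is the product of the arc-length measures. Hence $\Ez f(\cS)=\sum_{n\ge0}I_n(f)$.
\end{theorem}

\begin{IEEEproof}
For $y\ne x_0$ and for $v$ with $v_3>0$, define the stereographic and gnomonic projections
\[
z(y)=\frac{(y_1,y_2)}{1-y_3},\qquad g(v)=\frac{(v_1,v_2)}{v_3}.
\]
We regard these as vectors in the plane spanned by $e_1,e_2$. Their lengths are $\cot(d(y,x_0)/2)$ and $\tan d(v,x_0)$. We have
\begin{equation}
\label{eq:dual}
d(v,y)<d(v,x_0)\iff(x_0+g(v))\cdot y>1\iff g(v)\cdot z(y)>1,
\end{equation}
and the same equivalences hold with equalities.

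Let $D$ be the closed disk of radius $\cot\gf$ about the origin, and put $K_Y=\operatorname{conv}(D\cup z(Y))$. By \eqref{eq:dual}, $g(\cS_Y)$ is the polar body of $K_Y$. By the bipolar theorem, $\cS_Y$ and $K_Y$ determine each other, and $y\in U_Y$ if and only if $z(y)\notin K_Y$.

The neighbors therefore correspond to the extreme points of $K=K_{\Phi'+\psi_0}$ outside $D$. Together with $D$, these points generate $K$. It follows that the neighbor set is the unique subset $Y$ of the satellites such that $\chi(Y)=1$ and no other satellite lies in $U_Y$. For this subset, $\cS=\cS_Y$.

Given $\Xi$, the satellites are Poisson with intensity $M$, where $M$ is $\nu$ times the arc length on $O_0$ and on the orbits of $\Xi$. The multivariate Mecke equation~\cite[Thm.~4.4]{lp} gives
\[
\Ez[f(\cS)\mathbf 1\{N=n\}\mid\Xi]=\frac1{n!}\int f(\cS_Y)\chi(Y)e^{-M(U_Y)}M^n(\diff Y).
\]
Expand $M^n$ according to the $m$ distinct orbits of $\Xi$ that carry points of $Y$, and the number of points on each orbit. There are $n!/(n_0!\cdots n_m!)$ assignments of the points, and ordering the $m$ orbits contributes $1/m!$. Apply the Mecke equation again, now to $\Xi$. The remaining orbits form a copy of $\Xi$ and contribute $e^{-H(U_Y)}$. This gives \eqref{eq:In}.
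\end{IEEEproof}

Indicators $f$ give the joint law of $(A,\ell,N)$. The choice $f(\cS)=e^{-\lu A}(\lu A)^j/j!$ gives the probability of load $j$. For $0\le f\le1$, the terms with $n\ge k$ sum to at most $\Pz(N\ge k)$, with equality for $f=1$. The next theorem determines the worst case of this error.

\begin{theorem}[Uniform convergence and its optimality]
\label{thm:tail}
For all sufficiently large $k$,
\begin{equation}
\label{eq:tail}
e^{-C\sqrt{k\log k}}\le\sup_{\lambda,\mu>0}\Pz(N\ge k)\le e^{-c\sqrt{k\log k}} .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Let $j$ be a large integer and put $t=j\log j$. Let $r$ be the largest number in $(0,\gf]$ with $h(r)\le t$. Lemma~\ref{lem:scale} gives
\begin{equation}
\label{eq:prelim}
\Pz(r_\cS>r)\le7e^{-ct},\qquad H(2r)\le Ct,\qquad H'(s)\le Ct/r\quad(s\le\min\{2r,\gamma_1\}).
\end{equation}
A neighbor $y$ has $z(y)\in\partial K$, so some point of $\cS$ is equidistant from $y$ and $x_0$. On the event $r_\cS\le r$, all neighbors thus lie within $2r$ of $x_0$. At most two lie on $O_0$, because $z(O_0)$ is a line.

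We prove two bounds, each valid outside an event of probability $Ce^{-ct}$. First, every orbit of $\Xi$ carries at most $Ct$ neighbors. Second, fewer than $j$ orbits of $\Xi$ carry any. Together they give $N\le Cj^2\log j$. Taking $j$ to be a small multiple of $\sqrt{k/\log k}$ then proves the upper bound.

\emph{Neighbors on one orbit.}
Put $\bar w=\min\{t/\nu,2\gf\}$ and $b=\cot(\bar w/2)$. With probability at least $1-2e^{-t}$, the set $K_{\psi_0}$ contains both points $\pm be_1$. Indeed, they lie in $D$ if $\bar w=2\gf$, and otherwise it suffices that $w\le\bar w$. We work on this event.

Let $O$ be an orbit at distance $a>0$ from $x_0$. For a suitable orthonormal pair $e,e'$ perpendicular to $x_0$, parametrize $O$ by $y_s$ and define $g_s$ as follows:
\begin{equation}
\label{eq:param}
y_s=\cos s\,(\cos a\,x_0+\sin a\,e)+\sin s\,e',\qquad
g_s=\frac{\cos s-\cos a}{\sin a}\,e+\sin s\,e' .
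\end{equation}
Then $(x_0+g_s)\cdot y_{s'}=\cos(s-s')$. By \eqref{eq:dual}, the circle $z(O)$ lies in the half-plane $\{z:g_s\cdot z\le1\}$ and touches its boundary at $z(y_s)$.

Put $u(s)=g_s\cdot e_1$ and $T_O=\{y_s:|u(s)|\le1/b\}$. If $y_s\notin T_O$, the tangent at $z(y_s)$ separates the circle from one of $\pm be_1$. In other words, $z(y_s)$ lies on the arc visible from that point. Among any three points of a visible arc, the middle one lies in the triangle spanned by the other two and the viewpoint. This holds because the ray from the viewpoint reaches the middle point before it meets their chord. Each of the two arcs therefore contains at most two extreme points of $K$. Hence at most four neighbors on $O$ lie outside $T_O$.

We now bound the length of $T_O$. By \eqref{eq:param}, $u(s)=\sqrt{1+q^2}\cos(s-s_1)-q$ for some $s_1$, where $q=(e\cdot e_1)\cot a$. Replacing $e_1$ by $-e_1$ if necessary, assume $q\ge0$. Put $\tau=\sqrt{1+q^2}-q\in(0,1]$. Then $u\le\tau$ and $(u')^2=(1-u/\tau)(1+\tau u)$, and $u$ takes each value at most twice. For $b\ge2$, this gives
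\[
|T_O|\le2\sqrt2\int_{-1/b}^{\min\{1/b,\tau\}}(1-u/\tau)^{-1/2}\diff u\le\frac{6\sqrt2}{b}.
\]
For $b<2$, we have $|T_O|\le2\pi<4\pi/b$. In both cases, $\nu|T_O|\le Ct$.

A Poisson process conditioned to meet a set is stochastically dominated by the unconditioned process plus one point. Choose $C'$ so that a Poisson variable of mean $Ct$ exceeds $C't$ with probability at most $e^{-t}$. Consider the orbits that have a satellite within $2r$ of $x_0$ and more than $1+C't$ satellites in $T_O$. Their mean number is at most $H(2r)e^{-t}\le Cte^{-t}$. If there are none, each orbit carries at most $5+C't$ neighbors. This proves the first bound.

\emph{Orbits that carry neighbors.}
Suppose that $r_\cS\le r$. The convex set $g(\cS)$ lies in a disk of radius $\tan r\le Cr$. Cut its boundary into at most $C\sqrt j$ arcs, each of length at most $r/\sqrt j$ and interior turning at most $1/\sqrt j$. Each arc lies within $r/j$ of its chord. Let $v_i\in\cS$ correspond to the endpoints of these arcs, and put $\gamma_i'=d(v_i,x_0)$.

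Let $y$ be a neighbor at distance $\delta$ from $x_0$ in direction $e$. Since $z(y)\in\partial K$, the maximum of $g\cdot e$ over $g\in g(\cS)$ is $\tan(\delta/2)$. Hence some $v_i$ satisfies $g(v_i)\cdot e\ge\tan(\delta/2)-r/j$. Put $d_i=d(v_i,y)\ge\gamma_i'$. The spherical law of cosines gives
\[
c\,(d_i+\gamma_i')(d_i-\gamma_i')\le\cos\gamma_i'-\cos d_i
=\cos\gamma_i'\,\sin\delta\,\big(\tan(\delta/2)-g(v_i)\cdot e\big)\le\delta r/j .
\]
Since $\delta\le d_i+\gamma_i'$, we obtain $d_i\le\gamma_i'+Cr/j$.

Fix a deterministic $(r/j)$-net of the closed cap of radius $r$ about $x_0$, with at most $Cj^2$ points. For a net point $v$ at distance $\gamma$ from $x_0$, let $\mathcal E_v$ be the class of orbits that have no satellite in $B(v,(\gamma-2r/j)_+)$ but have one in $B(v,\gamma+(C+3)r/j)$. By \eqref{eq:prelim}, the mean number of orbits in $\mathcal E_v$ is at most $Ct/j$.

The caps $B(v_i,\gamma_i')$ are empty. Moving each $v_i$ to the net therefore shows that all orbits of $\Xi$ carrying neighbors belong to a union of at most $C\sqrt j$ classes. For a fixed union, the number of its orbits is Poisson with mean at most $Ct/\sqrt j$. There are at most $(Cj^2)^{C\sqrt j}$ unions. The probability that one of them contains $j$ orbits is at most
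\[
(Cj^2)^{C\sqrt j}\Big(\frac{Ct}{j^{3/2}}\Big)^j=\exp\big(-(\tfrac12+o(1))\,j\log j\big).
\]
This proves the second bound.

\emph{Lower bound.}
We place many orbits almost on top of each other. Fix an orbit $O$ at distance $a=\gf$, parametrized by \eqref{eq:param}. Since $|g_0|=\tan(\gf/2)$, there is $s_0\in(0,1)$ with $|g_s|<\tan\gf$ for $|s|\le s_0$. Take $\lambda=1$, $\mu=\sqrt{k\log k}$, $j=\lceil k/(\nu s_0)\rceil$, and $\varepsilon=k^{-8}$.

Require that $\psi_0$ be empty and that $\Xi$ consist of exactly $j$ orbits, all with poles within $\varepsilon$ of a pole of $O$. This event has probability
\[
e^{-\mu-1}(1-\cos\varepsilon)^j/j!\ \ge\ e^{-C\sqrt{k\log k}}.
\]
Each of these orbits is the image of $O$ under a rotation that moves points by at most $\varepsilon$. The corresponding satellite phases on $O$ form a Poisson process of intensity $j\nu\asymp k$. With conditional probability tending to one, at least $k$ phases lie in $[-s_0,s_0]$ and all phases are at least $k^{-3}$ apart. For the latter, the mean number of closer pairs is $O(1/k)$.

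Consider a satellite with phase $s\in[-s_0,s_0]$, and put $g=g_s+k^{-7}e/\sin a$. For large $k$, we have $|g|<\tan\gf$. Every satellite $y'$ with phase $s'$ satisfies
\[
(x_0+g)\cdot y'=\cos(s-s')+k^{-7}\cos s'+O(k^{-8}).
\]
This exceeds one for the chosen satellite. For every other satellite it is less than one, since $\cos(s-s')\le1-k^{-6}/3$. By \eqref{eq:dual}, deleting the chosen satellite changes $\cS$. Hence $N\ge k$.
\end{IEEEproof}

\subsection{Analysis of the Service-Region Perimeter}
The normalized perimeter of~\cite{choi} is $\beta=\Ez\ell/(2\pi\sin\gf)$. Put $G(x)=\int_0^xsJ(s)\diff s$, and for $\theta>0$ define
\begin{equation}
\label{eq:Psi}
\Psi(\theta)=4\sqrt\theta+\frac{4\pi^3}{\theta^{3/2}}\int_0^\infty x^2J(x)^2\exp\Big(-\frac{\pi^2G(x)}{2\theta}\Big)\diff x .
\end{equation}

\begin{theorem}[Perimeter along every path]
\label{thm:per}
\leavevmode
\begin{enumerate}
\item[(i)] For all $\lambda,\mu>0$, we have $\Ez\ell\asymp\min\{1,\lambda^{-1}+(\lambda\mu)^{-1/2}\}$.
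\item[(ii)] Along every saturating path, with no condition on $\mu/\lambda$,
\[
\Ez\ell=(1+o(1))\,\frac{\Psi(\mu/\lambda)}{\sqrt{\lambda\mu}} .
\]
\item[(iii)] The function $\Psi$ is strictly convex in $\sqrt\theta$. It satisfies $\Psi(\theta)\sim4\sqrt\theta$ as $\theta\to\infty$, and
\[
\Psi(\theta)=8\sqrt\pi-\Big(\frac{128}{3\pi^2}-4\Big)\sqrt\theta+o(\sqrt\theta)\qquad(\theta\to0).
\]
It therefore has a unique minimizer $\theta_*\in(0,\infty)$, and $\Psi(\theta_*)<8\sqrt\pi$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Part (i) is contained in Lemma~\ref{lem:scale}(c).

\emph{Reduction to the contact distance.}
Theorem~2 of~\cite{choi} states that $\Ez\ell=2\pi\sin\gf\,\varrho(\gf)e^{-H(\gf)}+T_{\rm intra}+T_{\rm inter}$, where
\[
T_{\rm intra}=8\nu\iint e^{-2\nu a}e^{-H(\gamma)}\diff a\diff s,\qquad
T_{\rm inter}=4\lambda\mu\iint\sin a\cos a\,\varrho(\gamma)^2e^{-H(\gamma)}\diff a\diff s .
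\]
Here $\cos\gamma=\cos a\cos s$, and the integrals run over $a,s\in[0,\gf]$ with $\gamma\le\gf$.

Replace $s$ by $\gamma$, so that $\diff s=\sin\gamma\,(\sin^2\gamma-\sin^2a)^{-1/2}\diff\gamma$ and $0\le a\le\gamma$. In $T_{\rm inter}$, use
\[
\int_0^\gamma\frac{\sin a\cos a}{\sqrt{\sin^2\gamma-\sin^2a}}\diff a=\sin\gamma .
\]
In $T_{\rm intra}$, substitute $\tan a=\tan\gamma\cos\eta$. This turns $(\sin^2\gamma-\sin^2a)^{-1/2}\diff a$ into $(\cos a/\cos\gamma)\diff\eta$. Comparison with \eqref{eq:Hprime} gives
\begin{equation}
\label{eq:single}
T_{\rm intra}=\frac4\lambda\int_0^{\gf}m(\gamma)\,H'e^{-H}\diff\gamma,\qquad
T_{\rm inter}=8\int_0^{\gf}\varrho(\gamma)\sin\gamma\,H'e^{-H}\diff\gamma,
\end{equation}
where $m(\gamma)\in[1,\sec\gamma]$ is a weighted average of $\cos a/\cos\gamma$.

\emph{Asymptotics.}
Along a saturating path, $r_*\to0$, and $H(tr_*)\ge ct$ for $1\le t\le\gf/r_*$. The footprint term is at most $Ce^{-c/r_*}=o(r_*)$. The measure $H'e^{-H}\diff\gamma$ converges to a unit mass at zero, so $T_{\rm intra}=(4+o(1))/\lambda$.

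Put $\theta=\mu/\lambda$ and $\widetilde H(\gamma)=\pi^2G(2\nu\gamma)/(2\theta)$. Then $\widetilde H'=(\lambda\mu/2)\gamma J(2\nu\gamma)$, and $\widetilde H\asymp h$ on $(0,\infty)$. The function $(1+x)J(x)$ is positive and continuous and has a positive limit. Hence $J(\alpha x)/J(x)\to1$ uniformly in $x$ as $\alpha\to1$.

Fix $t\ge1$. By \eqref{eq:sandwich}, the ratios $\varrho(\gamma)/J(2\nu\gamma)$, $H'/\widetilde H'$, and $H/\widetilde H$ tend to one uniformly for $\gamma\le tr_*$. On this range, $H\le Ct^2$. The range $\gamma>tr_*$ contributes at most $Ce^{-ct}r_*$ to $T_{\rm inter}$, and likewise to the integral below. Letting $t\to\infty$ gives
\[
T_{\rm inter}=8\int_0^\infty\gamma J(2\nu\gamma)\,\widetilde H'e^{-\widetilde H}\diff\gamma+o(r_*).
\]
Substitute $x=2\nu\gamma$ and add $4/\lambda$. The result is $\Psi(\theta)/\sqrt{\lambda\mu}+o(r_*)$. Since $\Ez\ell\asymp r_*$, part (ii) follows.

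\emph{Convexity.}
Put $\tau(x)=\sqrt{G(x)}$, an increasing bijection of $[0,\infty)$, and define $q$ by $q(\tau(x))=\pi\tau(x)+8\tau'(x)$. In \eqref{eq:Psi}, substitute $u=\pi^2G(x)/(2\theta)$ and write $4\sqrt\theta=4\sqrt\theta\int_0^\infty ue^{-u}\diff u$. Since $xJ=G'=2\tau\tau'$, we obtain
\begin{equation}
\label{eq:mixture}
\Psi(\theta)=2\sqrt2\int_0^\infty q\Big(\frac{\sqrt{2\theta u}}{\pi}\Big)\sqrt u\,e^{-u}\diff u,
\qquad q'(\tau(x))=\pi+8(\log\tau')'(x).
\end{equation}
It therefore suffices to show that $\log\tau'$ is strictly convex.

Let $J_1(x)=\frac2\pi\int_0^1e^{-xs}\sqrt{1-s^2}\diff s$. Integration by parts gives $(x^2J_1)'=xJ$. Hence $G=x^2J_1$ and $\tau'=J/(2\sqrt{J_1})$. Let $P$ and $P_1$ be the probability measures on $[0,1]$ with densities proportional to $e^{-xs}(1-s^2)^{-1/2}$ and $e^{-xs}(1-s^2)^{1/2}$. Then
\[
(\log\tau')''=\operatorname{Var}_P(s)-\tfrac12\operatorname{Var}_{P_1}(s).
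\]
The mean $\mathbb E_P[s^2]$ equals $1/2$ at $x=0$ and decreases in $x$. Consequently,
\[
\frac{\diff P_1}{\diff P}=\frac{1-s^2}{\mathbb E_P[1-s^2]}<2\qquad(s>0).
\]
Thus $\operatorname{Var}_{P_1}(s)\le\mathbb E_{P_1}[(s-\mathbb E_Ps)^2]<2\operatorname{Var}_P(s)$, as required.

Finally, $\tau'(0)=1/\sqrt2$ and $(\log\tau')'(0)=-2/\pi+2/(3\pi)=-4/(3\pi)$. The derivative $q'$ is bounded, so \eqref{eq:mixture} gives the expansion at zero. Its first-order term is negative because $3\pi^2<32$. Since $xJ(x)$ is bounded, the second term of \eqref{eq:Psi} is $O(\theta^{-1/2})$, which gives the behavior at infinity.
\end{IEEEproof}

\begin{corollary}[Optimal allocation]
As the mean population $\lambda\mu$ tends to infinity, the smallest mean perimeter over all allocations is $(\Psi(\theta_*)+o(1))/\sqrt{\lambda\mu}$. A sequence of allocations attains this value if and only if $\mu/\lambda\to\theta_*$.
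\end{corollary}

\begin{IEEEproof}
By part (i), a sequence with $\Ez\ell=O((\lambda\mu)^{-1/2})$ has bounded $\mu/\lambda$ and is therefore saturating. Apply parts (ii) and (iii).
\end{IEEEproof}

\begin{remark}[Scaling exponents]
As $\lambda\mu\to\infty$, the perimeter has order $(\lambda\mu)^{-1/2}$ exactly when $\mu/\lambda$ stays bounded. For $\mu=\lambda^p$ with $p>1$, its exponent in the population is $-1/(1+p)$. The value $\Psi(0)=8\sqrt\pi$ is the Poisson--Voronoi constant. Thus a moderate concentration of satellites on orbits gives strictly shorter boundaries than independent placement.
\end{remark}

\subsection{Analysis of the Service-Region Area}
We describe two limiting regions. For $0<\theta<\infty$, take an isotropic planar Poisson line process of length density $\sqrt{\pi/\theta}$, and add one line through the origin. Place independent Poisson processes of intensity $\sqrt{\theta/\pi}$ on all these lines. Let $Z_\theta$ be the area of the Voronoi cell of a point added at the origin. Let $Z_0$ be the area of the typical Poisson--Voronoi cell at unit intensity.

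The second region is a rectangle in track coordinates. Let $v_\pm(r)=\cos r\,x_0\pm\sin r\,e_2$. Let $R_\pm$ be the supremum of those $r\le\gf$ for which no orbit of $\Xi$ meets $B(v_\pm(r),r)$. An orbit with pole $p$, chosen with $p_3>0$, meets this cap if and only if $p_3<(1\mp p_2)\tan r$. Hence, for $r,s<\gf$,
\begin{equation}
\label{eq:Rlaw}
\Pz(R_+>r,R_->s)=\exp\Big(-\lambda\,\sigma\big\{p_3<\max\{(1-p_2)\tan r,\ (1+p_2)\tan s\}\big\}\Big).
\end{equation}
In particular, $\Pz(R_\pm>r)=e^{-\lambda\sin r}$. Define $\cQ=[-w_-/2,w_+/2]\times[-R_-,R_+]$. We view $\cS$ and $\cQ$ as subsets of $\mathbb R\times[-\gf,\gf]$, with the measure $\cos\varphi\diff\omega\diff\varphi$. Then
\[
|\cQ|=\pi\Gamma V/\mu,\qquad V=\sin R_++\sin R_-,
\]
where $\Gamma=\nu(w_++w_-)$ has the Gamma law of shape two and rate one and is independent of $R_\pm$.

\begin{theorem}[Area along every path]
\label{thm:area}
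\leavevmode
\begin{enumerate}
\item[(i)] For all $\lambda,\mu>0$,
\begin{equation}
\label{eq:L1}
\Ez|\cS\triangle\cQ|\le\frac{2\pi}{\mu}\Big(2\lambda+\frac1{\gf}\Big)\,\Ez|\cQ| .
\end{equation}
\item[(ii)] Along a saturating path with $\mu/\lambda\to\theta\in[0,\infty]$, the ratio $A/\Ez A$ converges in distribution to $Z_\theta$. Here $Z_\infty=\Gamma(X_++X_-)/4$, where $(X_+,X_-)$ is independent of $\Gamma$ and
\begin{equation}
\label{eq:Xlaw}
-\log\mathbb P(X_+>r,X_->s)=\frac{r+s}2+\frac{r-s}\pi\arcsin\frac{r-s}{r+s}+\frac2\pi\sqrt{rs}.
\end{equation}
\item[(iii)] For each $\theta\in(0,\infty]$, the quantity $-\log\mathbb P(Z_\theta>x)$ has order $\sqrt x$ as $x\to\infty$, with constants that may depend on $\theta$.
\end{enumerate}
\end{theorem}

Every path with $\lambda\mu\to\infty$ has a subsequence on which either (ii) applies or the relative error in (i) vanishes.

\begin{IEEEproof}
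(i) For $|\varphi|<\gf$, the point $(\omega,\varphi)$ lies in $\cQ$ with probability $e^{-2\nu|\omega|-\lambda\sin|\varphi|}$. Integration gives
\[
\Ez|\cQ|=\frac{4\pi(1-e^{-\lambda\sin\gf})}{\lambda\mu}\ge\Ez A,
\]
where we used \eqref{eq:meanA} and $H(\gf)\le\lambda\sin\gf$.

Suppose that $|\omega|+|\varphi|\le\gf$, and let $v$ and $v'$ have coordinates $(\omega,\varphi)$ and $(0,\varphi)$. Both $B(v,d(v,x_0))$ and $B(v',|\varphi|)$ lie in $B(v',|\varphi|+2|\omega|)$. If no orbit of $\Xi$ meets the last cap and $-w_-/2\le\omega\le w_+/2$, then $v\in\cS\cap\cQ$. Thus
\[
\Pz(v\in\cS\cap\cQ)\ge e^{-2\lambda|\omega|}\,\Pz(v\in\cQ).
\]
Normalize the mean measure of $\cQ$ to a probability. Under it, $|\omega|$ is exponential with mean $\pi/\mu$, and $|\varphi|$ is independent with a decreasing density on $[0,\gf]$. Therefore
\[
1-\frac{\Ez|\cS\cap\cQ|}{\Ez|\cQ|}\le2\lambda\,\mathbb E|\omega|+\mathbb P(|\varphi|>\gf-|\omega|)\le\frac\pi\mu\Big(2\lambda+\frac1{\gf}\Big).
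\]
Since $\Ez A\le\Ez|\cQ|$, we have $\Ez|\cS\triangle\cQ|\le2(\Ez|\cQ|-\Ez|\cS\cap\cQ|)$. This proves \eqref{eq:L1}.

(ii) First let $\theta=\infty$. Then $\mu\to\infty$, so (i) allows us to replace $A$ by $|\cQ|$. In \eqref{eq:Rlaw}, $p_3$ is uniform on $[0,1]$ and $p_2=\sqrt{1-p_3^2}\sin\eta$ with $\eta$ uniform. Hence the exponent for $(\lambda R_+,\lambda R_-)$ converges to
\[
\frac1{2\pi}\int_0^{2\pi}\max\{r(1-\sin\eta),\ s(1+\sin\eta)\}\diff\eta,
\]
which equals the right side of \eqref{eq:Xlaw}. Since $\Ez A\sim4\pi/(\lambda\mu)$, the limit is $Z_\infty$.

Now let $\theta<\infty$, put $\kappa=\sqrt{\lambda\mu/(4\pi)}$, and apply the map $\kappa g$ near $x_0$. It sends orbits to lines. On a fixed disk of radius $t$, the length density of the lines is $(1+o(1))\lambda/(2\kappa)$, and the satellite intensity on each line is $(1+o(1))\nu/\kappa$. For $\theta>0$, the Poisson intensities of the lines and of their satellites converge in total variation to those defining $Z_\theta$.

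For $\theta=0$, we have $\nu/\kappa\to0$. With probability tending to one, $\psi_0$ misses the disk and no orbit has two satellites in it. The orbits with exactly one satellite in the disk produce a Poisson process whose intensity tends uniformly to one. In both cases, we can couple the image process and the planar process to agree in the disk with probability tending to one.

A satellite $y$ in the disk, at distance $\delta$ from $x_0$, has its image bisector at distance $\kappa\tan(\delta/2)=(1+o(1))|\kappa g(y)|/2$ from the origin. Suppose that the planar cell lies in the disk of radius $t/3$. Then satellites outside the disk of radius $t$ and the footprint are irrelevant, and $\kappa g(\cS)$ lies between the $(1\pm o(1))$-dilates of the planar cell. That cell is almost surely bounded, by the argument of Lemma~\ref{lem:scale}(b). Let $t\to\infty$ and use $\Ez A\sim\kappa^{-2}$.

(iii) Lemma~\ref{lem:scale}(c) passes to the limit and gives $\mathbb P(Z_\theta>x)\le Ce^{-c\sqrt x}$. For $0<\theta<\infty$, suppose that no background line and no point of the added line lies within $2\sqrt x$ of the origin. This event has probability $e^{-C_\theta\sqrt x}$ and forces $Z_\theta\ge\pi x$. For $\theta=\infty$, use the event that $\Gamma$ and $X_+$ both exceed $2\sqrt x$.
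\end{IEEEproof}

\begin{remark}[Dependence of the two cross-track extents]
The variables $X_\pm$ are unit exponentials. The arXiv version of~\cite[Thm.~1]{cb18} describes the corresponding planar extents as independent. They are dependent, because one line can meet both disks. Indeed, \eqref{eq:Xlaw} equals $(1+2/\pi)r$ at $r=s$, and it never exceeds $r+s$. Hence $\mathbb E[X_+X_-]>1$ and $\operatorname{Var}Z_\infty>5/4$. The reference shape $k_0=2$ of~\cite{choi} corresponds to variance $1/2$.
\end{remark}

\subsection{Analysis of the Load-Aware User Rate}
Let $\bar\xi(\cS)$ be the average of $\xi(d(v,x_0))$ over $v\in\cS$. Put $f_{\rm u}(\cS)=\bar\xi(\cS)(1-e^{-\lu|\cS|})$ and $\zeta(r)=\int_0^r\xi(\varphi)\cos\varphi\diff\varphi$.

\begin{theorem}[Exact load-aware rate]
\label{thm:rate}
\leavevmode
\begin{enumerate}
\item[(i)] For all $\lambda,\mu,\lu>0$,
\begin{equation}
\label{eq:rate}
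\cR=\frac W{\bar L}\sum_{n\ge0}I_n(f_{\rm u}).
\end{equation}
For $k\ge2$, the sum $\cR_k$ of the terms with $n<k$ satisfies
\[
0\le1-\frac{\cR_k}{\cR}\le C\,\frac{\xi(0)}{\xi(\gf)}\,e^{-c\sqrt{k\log k}} .
\]
\item[(ii)] Along a saturating path with $\mu/\lambda\to\theta\in[0,\infty]$, uniformly in $\lu$,
\begin{equation}
\label{eq:ratelim}
\cR=(1+o(1))\,W\xi(0)\,\frac{1-\mathbb Ee^{-\bar LZ_\theta}}{\bar L}.
\end{equation}
\item[(iii)] If $\mu/(1+\lambda)\to\infty$, then, uniformly in $\lu$,
\[
\cR=(1+o(1))\,\frac W{\bar L}\,\Ez\Big[\frac{\zeta(R_+)+\zeta(R_-)}{V}\Big(1-\big(1+\pi\lu V/\mu\big)^{-2}\Big)\Big].
\]
\end{enumerate}
\end{theorem}

Part (iii) includes densification at fixed $\lambda$, where~\cite{choi} reports the largest rate error among its three densification paths.

\begin{IEEEproof}
(i) Given $\Phi$, a user in a region of area $a$ has mean bandwidth share $(1-e^{-\lu a})/(\lu a)$. Integrate over the user location and apply Campbell's formula to the sum over service regions. This gives
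\[
P_{\rm cov}\cR=\frac{W\lambda\mu}{4\pi\lu}\,\Ez f_{\rm u}(\cS).
\]
Equation \eqref{eq:meanA} and Theorem~\ref{thm:law} now yield \eqref{eq:rate}.

Put $Z=A/\Ez A$ and $F_L(z)=(1-e^{-Lz})/\min\{L,1\}$. For every $L>0$,
\begin{equation}
\label{eq:FL}
1-e^{-z}\le F_L(z)\le1+z,\qquad
\cR=\frac{W\min\{\bar L,1\}}{\bar L}\,\Ez\big[\bar\xi(\cS)F_{\bar L}(Z)\big].
\end{equation}
Lemma~\ref{lem:scale}(c) gives $\Ez Z^2\le C$. Since $\Ez Z=1$, the Paley--Zygmund inequality gives $\Ez[1-e^{-Z}]\ge c$. The expectation in \eqref{eq:FL} is therefore at least $c\,\xi(\gf)$. By the Cauchy--Schwarz inequality, its part on $\{N\ge k\}$ is at most $C\xi(0)\Pz(N\ge k)^{1/2}$. Apply Theorem~\ref{thm:tail}.

For (ii) and (iii), we use the following observation. By concavity, $F_L(z)/F_L(z')$ lies between $1$ and $z/z'$. Suppose that $Z'$ is uniformly integrable along the path and that $Z/Z'\to1$ in probability. Then \eqref{eq:FL} gives
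\[
\sup_L\mathbb E\,|F_L(Z)-F_L(Z')|\to0.
\]
We may then replace $Z$ by $Z'$ in \eqref{eq:FL}, with a relative error that vanishes uniformly in $\lu$. We may likewise replace $\bar\xi(\cS)$ by any uniformly bounded variable whose difference from it tends to zero in probability.

(ii) By Theorem~\ref{thm:area}(ii) and Skorokhod's representation, we can take $Z'=Z_\theta$, which is positive and integrable. Since $r_\cS\to0$ in probability, $\bar\xi(\cS)\to\xi(0)$.

(iii) Take $Z'=|\cQ|/\Ez A$. By \eqref{eq:L1}, $\Ez|\cS\triangle\cQ|=o(\Ez A)$, so $Z'$ is uniformly integrable. We have $\Ez V\le2\min\{1/\lambda,\sin\gf\}$, and $\Pz(V\le s)\le\lambda s$ for $s<\sin\gf$. Hence $\Pz(V\le\varepsilon\,\Ez V)\le2\varepsilon$ for $\varepsilon<1/2$. It follows that $|\cS\triangle\cQ|/|\cQ|\to0$ in probability.

On $\cS$, the distance $d(v,x_0)$ differs from $|\varphi|$ by at most $w/2$, which tends to zero in probability. We may thus replace $\bar\xi(\cS)$ by the average of $\xi(|\varphi|)$ over $\cQ$. This average is $(\zeta(R_+)+\zeta(R_-))/V$. Finally, integrate over $\Gamma$ using $\mathbb Ee^{-s\Gamma}=(1+s)^{-2}$.
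\end{IEEEproof}

\begin{corollary}[Failure of the Gamma approximation]
\label{cor:gamma}
Consider saturating paths with $\mu/\lambda\to\theta\in(0,\infty]$ and $\bar L\to L\in(0,\infty)$. For every shape $k_0>0$, the ratio $\cR_{\rm app}/\cR$ has a limit different from one for all $L$ outside a discrete subset of $(0,\infty)$. For $\theta=\infty$ and $k_0=2$, the limit exceeds one for every $L$.
\end{corollary}

\begin{IEEEproof}
The link factor in \eqref{eq:approx} tends to $\xi(0)$. By \eqref{eq:ratelim}, the limit of the ratio equals one exactly when $\mathbb Ee^{-LZ_\theta}=(1+L/k_0)^{-k_0}$. Both sides are analytic in $L>0$. They are not identical, since Theorem~\ref{thm:area}(iii) shows that $Z_\theta$ is not Gamma distributed. For $\theta=\infty$, Jensen's inequality gives
\[
\mathbb Ee^{-LZ_\infty}=\mathbb E\big[(1+L(X_++X_-)/4)^{-2}\big]>(1+L/2)^{-2}.
\]
This proves the last claim.
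\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}
We determined the distribution of the service region and the exact user rate in the orbit-aware Cox model. Both series converge uniformly over all orbital allocations, and the convergence order for the distribution is optimal. We also found the limits of the perimeter, area, and rate under densification, and the unique allocation that asymptotically minimizes the mean perimeter.

The $n$th term of the series involves integrals of dimension up to $3n$, and we have neither optimized the constants in Theorem~\ref{thm:tail} nor studied numerical evaluation. We also do not know whether the limiting rate \eqref{eq:ratelim} decreases with $\theta$ at every load. Theorem~\ref{thm:per}(iii) shows that the mean perimeter has no such monotonicity.

\begin{thebibliography}{99}
\bibitem{cb25}
C.-S. Choi and F.~Baccelli, ``A novel analytical model for LEO and MEO satellite networks based on Cox point processes,'' \emph{IEEE Trans. Commun.}, vol.~73, no.~4, pp. 2265--2279, 2025.

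\bibitem{choi}
C.-S. Choi, ``From footprints to service regions: Modeling and analysis of dense LEO satellite networks using an orbit-aware Cox point process,'' \emph{IEEE Trans. Wireless Commun.}, to appear, arXiv:2611.29119, 2026.

\bibitem{handover}
C.-S. Choi, ``The handover process of Walker satellite networks: Intensity, sojourn times, and effective payload rate,'' arXiv:2612.33241, 2026.

\bibitem{calka}
P.~Calka, ``Precise formulae for the distributions of the principal geometric characteristics of the typical cells of a two-dimensional Poisson--Voronoi tessellation and a Poisson line process,'' \emph{Adv. Appl. Probab.}, vol.~35, pp. 551--562, 2003.

\bibitem{zuyev}
S.~A. Zuyev, ``Estimates for distributions of the Voronoi polygon's geometric characteristics,'' \emph{Random Struct. Algorithms}, vol.~3, pp. 149--162, 1992.

\bibitem{kt}
Z.~Kabluchko and C.~Th\"ale, ``The typical cell of a Voronoi tessellation on the sphere,'' \emph{Discrete Comput. Geom.}, vol.~66, pp. 1330--1350, 2021.

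\bibitem{fz}
S.~G. Foss and S.~A. Zuyev, ``On a Voronoi aggregative process related to a bivariate Poisson process,'' \emph{Adv. Appl. Probab.}, vol.~28, pp. 965--981, 1996.

\bibitem{hilhorst}
H.~J. Hilhorst, ``Asymptotic statistics of the $n$-sided planar Poisson--Voronoi cell: I. Exact results,'' \emph{J. Stat. Mech.}, P09005, 2005.

\bibitem{bcr}
G.~Bonnet, P.~Calka, and M.~Reitzner, ``Cells with many facets in a Poisson hyperplane tessellation,'' \emph{Adv. Math.}, vol.~324, pp. 203--240, 2018.

\bibitem{gloaguen}
C.~Gloaguen, F.~Fleischer, H.~Schmidt, and V.~Schmidt, ``Simulation of typical Cox--Voronoi cells with a special regard to implementation tests,'' \emph{Math. Methods Oper. Res.}, vol.~62, pp. 357--373, 2005.

\bibitem{voss}
F.~Voss, C.~Gloaguen, and V.~Schmidt, ``Scaling limits for shortest path lengths along the edges of stationary tessellations,'' \emph{Adv. Appl. Probab.}, vol.~42, pp. 936--952, 2010.

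\bibitem{ad}
H.~Adrat and L.~Decreusefond, ``Quantitative limit theorems for Cox-Poisson and Cox-binomial point processes,'' arXiv:2510.05004, 2025.

\bibitem{cb18}
C.-S. Choi and F.~Baccelli, ``Poisson Cox point processes for vehicular networks,'' \emph{IEEE Trans. Veh. Technol.}, vol.~67, no.~10, pp. 10160--10165, 2018, arXiv:1801.04556.

\bibitem{lp}
G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge Univ. Press, 2017.
\end{thebibliography}

\end{document}
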